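\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tod}{\overset{\mathrm{d}}{\longrightarrow}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\kappa}{\varkappa}

\title{A Short Proof of the Functional Central Limit Theorem\\ for the Constrained Mittag-Leffler Ensemble at the Hard Edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of S.~Berezin's functional central limit theorem for radial linear statistics of the Mittag-Leffler ensemble near a hard wall. The test function is an arbitrary bounded measurable function, and the convergence is in the locally uniform topology. The proof rests on two lemmas. One finds the limiting densities of the rescaled moduli by dominated convergence and Fatou's lemma. The other bounds the oscillation of the statistic by symmetrization and Doob's inequality. We also recover the joint limit theorem for the statistic and its first hitting time, with continuity of the test function in place of differentiability.
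\end{abstract}

\section{Introduction}

When a planar Coulomb gas is confined to a disk lying inside its droplet, a positive fraction of its $n$ particles gathers within distance $O(1/n)$ of the boundary circle. The number of particles in a layer of this width has variance of order $n$, as it would for independent particles. This paper concerns the fluctuations of radial statistics in such a layer, viewed as a process indexed by the width. The model is the \emph{constrained Mittag-Leffler ensemble}, and the scaling is called the \emph{hard-edge} scaling.

The local correlations at a hard wall were found by S.-M.~Seo~\cite{Seo} for a class of radial potentials. Y.~Ameur, C.~Charlier, J.~Cronvall, and J.~Lenells~\cite{ACCL} obtained precise asymptotics of the generating function of disk counts in the Mittag-Leffler case, and deduced a finite-dimensional central limit theorem. K.~Noda~\cite{Noda} has recently derived expansions of this kind for general smooth radial potentials. The functional limit theorem, valid for all bounded measurable test functions, is due to S.~Berezin~\cite[Theorem~3.1]{Ber}. His proof is the only one we know of.

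That proof starts from the independence of the moduli, discovered by E.~Kostlan~\cite{Kos} and generalized by J.~B.~Hough, M.~Krishnapur, Y.~Peres, and B.~Vir\'ag~\cite{HKPV}. The moduli are then divided into two groups, each with a buffer zone. The first group is shown to escape to infinity by means of asymptotics of the incomplete gamma function. The second is coupled with exponential random variables, through total variation and Prohorov distances and a gluing construction that depends on the test function. Tightness is proved in the Skorohod topology from a mixed moment inequality, and the convergence is finally transferred to the uniform topology.

We keep the independence of the moduli and replace the remaining steps. For bounded independent summands, the central limit theorem requires only the limiting covariance, so no coupling is needed. The covariance involves only the densities of the rescaled moduli on bounded intervals. These densities are proportional to $e^{-sx-V_n(x)}$ with $0\le V_n\to0$, and hence tend to $\max(s,0)e^{-sx}$. This one formula covers both groups, and bounded convergence removes the need for buffer zones. As for tightness, once random signs are inserted, the statistic becomes a random walk run through the particles in order of distance from the wall. Doob's inequality then bounds its oscillation directly in the uniform norm.

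The picture of exponential variables with uniformly spread rates comes from~\cite{Ber}, and expanding the weight at the wall is also the starting point in~\cite{Seo}. Symmetrization is a classical device. It was applied to weighted empirical processes of non-identically distributed variables by M.~B.~Marcus and J.~Zinn~\cite{MZ}. Approximation by step functions in the uniform metric follows D.~Pollard~\cite[Chapter~V]{Pol}. Our contribution is to assemble these ideas into a short argument. It uses no result of~\cite{Ber} or~\cite{ACCL} and no general functional limit theorem.

\section{Preliminaries}

Fix $\alpha>-1$, $b>0$, and $\rho\in(0,b^{-\frac1{2b}})$, and put $\kappa=1-b\rho^{2b}\in(0,1)$. The constrained Mittag-Leffler ensemble is the determinantal point process $\mathscr Z_n=\{z_1,\dots,z_n\}$ whose points have joint law proportional to
\begin{equation}\label{eq:law}
 \prod_{j<k}|z_k-z_j|^2\prod_{j=1}^n\mu_n(dz_j),\qquad
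 \mu_n(dz)=|z|^{2\alpha}e^{-n|z|^{2b}}\,\ind[|z|\le\rho]\,\mathrm{Leb}(dz).
\end{equation}
Its hard-edge rescaling is $\mathscr W_n=-2\kappa n\log(\mathscr Z_n/\rho)$. Given a measurable function $\phi$ on $[0,+\infty)$ with $M=\sup|\phi|<\infty$, define the \emph{linear statistic} and its fluctuation by
\begin{equation}\label{eq:Sn}
 S_n(t)=\frac1n\sum_{w\in\mathscr W_n}\phi(\re w)\,\ind[\re w\le t],\qquad
 X_n(t)=\sqrt n\,\big(S_n(t)-\E S_n(t)\big),\qquad t\ge0.
\end{equation}
When $\phi>0$, the \emph{first hitting time} of the level $h\ge0$ is $Q_n(h)=\inf\{t\ge0: S_n(t)>h\}$.

As in~\cite{Ber}, the space $D[0,L)$ of c\`adl\`ag functions carries the locally uniform topology and the cylindrical $\sigma$-algebra. Convergence in distribution means convergence of the expectations of all bounded, continuous, measurable functionals. We write $\|x\|_T=\sup_{0\le t\le T}|x(t)|$ and metrize $D[0,+\infty)$ by
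\[
 d(x,y)=\sum_{T=1}^\infty2^{-T}\big(1\wedge\|x-y\|_T\big).
\]

We use three textbook facts (see, e.g., O.~Kallenberg~\cite{Kal}).
\begin{itemize}
\item \emph{Doob's inequality.} Partial sums $\Sigma_1,\dots,\Sigma_N$ of independent centered random variables satisfy $\E\max_i\Sigma_i^4\le(4/3)^4\,\E\Sigma_N^4$.
\item \emph{Lindeberg's theorem.} Suppose that the $n$th row of an array consists of independent centered variables bounded by a constant $\delta_n\to0$. If the variances of the row sums tend to $\sigma^2\ge0$, then the row sums converge in distribution to $N(0,\sigma^2)$.
\item \emph{Kolmogorov's criterion.} A process on $[0,1]$ with $\E|\xi(u)-\xi(v)|^4\le C|u-v|^2$ has a continuous version.
\end{itemize}

The main theorem is stated in Section~\ref{sec:FCLT}. Section~\ref{sec:lemmas} contains the two lemmas, and Section~\ref{sec:proof} completes the proof. Section~\ref{sec:hit}, which is not needed for the main theorem, treats the first hitting time.

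\section{Functional central limit theorem for linear statistics}\label{sec:FCLT}

The limit is described by the functions
\begin{equation}\label{eq:omega}
\begin{aligned}
 \omega_1(x)&=\int_0^1se^{-sx}\,ds=\frac{e^x-1-x}{x^2}\,e^{-x},\\
 \omega_2(x)&=\int_0^1s^2e^{-sx}\,ds=\frac{2(e^x-1-x-\frac{x^2}2)}{x^3}\,e^{-x}.
\end{aligned}
\end{equation}
Being a mixture of exponential densities, $\omega_1$ is a positive probability density on $[0,+\infty)$.

\begin{theorem}[Functional CLT for linear statistics; Berezin]\label{thm:main}
Let $\phi$ be bounded and measurable, and put
\begin{gather*}
 m_k(t)=\kappa\int_0^t\phi(x)^k\omega_1(x)\,dx,\qquad k=1,2,\\
 m_{12}(t_1,t_2)=\kappa\int_0^{t_1}\!\!\int_0^{t_2}\phi(x_1)\phi(x_2)\,\omega_2(x_1+x_2)\,dx_2\,dx_1.
\end{gather*}
There is a centered Gaussian process $(G(t),\,t\ge0)$ with a.s.\ bounded continuous paths and
\begin{equation}\label{eq:cov}
 \E[G(t_1)G(t_2)]=m_2(t_1\wedge t_2)-m_{12}(t_1,t_2).
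\end{equation}
As $n\to\infty$, we have $\sqrt n\,(S_n-\E S_n)\tod G$ in $D[0,+\infty)$ with the locally uniform topology, and $\E S_n\to m_1$ uniformly on compact sets.
\end{theorem}

We first reduce $S_n$ to a sum of independent variables. Set
\begin{equation}\label{eq:sV}
 s_{n,j}=\frac1\kappa\Big(\frac{j+\alpha}n-1+\kappa\Big),\qquad
 V_n(x)=n\rho^{2b}\Big(e^{-\frac{bx}{\kappa n}}-1+\frac{bx}{\kappa n}\Big).
\end{equation}
With $c=b^2\rho^{2b}/\kappa^2$, we have $V_n(0)=V_n'(0)=0$ and $0\le V_n''\le c/n$ on $[0,+\infty)$. Therefore
\begin{equation}\label{eq:Vbound}
 0\le V_n(x)\le\frac{cx^2}{2n},\qquad x\ge0.
\end{equation}

\begin{proposition}[Independence of the moduli, \cite{Kos,HKPV}]\label{prop:kostlan}
The collection $\{\re w: w\in\mathscr W_n\}$ has the same law as $\{U_{n,1},\dots,U_{n,n}\}$, where the $U_{n,j}$ are independent with densities
\begin{equation}\label{eq:g}
 g_{n,j}(x)=\frac{e^{-s_{n,j}x-V_n(x)}}{I_{n,j}},\quad x\ge0,\qquad
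 I_{n,j}=\int_0^\infty e^{-s_{n,j}y-V_n(y)}\,dy.
\end{equation}
\end{proposition}

\begin{proof}
Write the Vandermonde product in~\eqref{eq:law} as $\big|\sum_\sigma\operatorname{sgn}\sigma\prod_kz_k^{\sigma(k)-1}\big|^2$, with $\sigma$ running over permutations, and integrate over the arguments of the $z_k$. The cross terms vanish. Thus the moduli $r_k=|z_k|$ have a density on $[0,\rho]^n$ proportional to $\sum_\sigma\prod_kr_k^{2\sigma(k)+2\alpha-1}e^{-nr_k^{2b}}$. They are therefore a uniformly random rearrangement of independent variables with laws proportional to $r^{2(j+\alpha)}e^{-nr^{2b}}\,dr/r$, $j=1,\dots,n$. The substitution $r=\rho e^{-x/(2\kappa n)}$ turns the $j$th law into a multiple of
\[
 \exp\Big(-\frac{(j+\alpha)x}{\kappa n}-n\rho^{2b}e^{-\frac{bx}{\kappa n}}\Big)\,dx.
\]
Since $b\rho^{2b}=1-\kappa$, the exponent equals $-s_{n,j}x-V_n(x)-n\rho^{2b}$.
\end{proof}

From now on we take
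\[
 S_n(t)=\frac1n\sum_{j=1}^n\phi(U_{n,j})\,\ind[U_{n,j}\le t],
\]
and we write $\bar g_n=\frac1n\sum_jg_{n,j}$ for the average density.

\subsection{Tightness and finite-dimensional convergence}\label{sec:lemmas}

\subsubsection{Tightness}

The following inequality plays the role of tightness. Its proof uses only the independence of the $U_{n,j}$.

\begin{lemma}[Oscillation on an interval]\label{lem:osc}
Let $0\le t_1<t_2$ and $p=\int_{t_1}^{t_2}\bar g_n(x)\,dx$. Then
\[
 \E\sup_{t_1\le t\le t_2}|X_n(t)-X_n(t_1)|^4\le152\,M^4\Big(p^2+\frac pn\Big).
\]
\end{lemma}

\begin{proof}
Let $\|\cdot\|$ be the supremum norm on $[t_1,t_2]$, and put $\xi_j(t)=\phi(U_{n,j})\ind[t_1<U_{n,j}\le t]$. Take an independent copy $(\xi_j')$ of $(\xi_j)$ and symmetric signs $\epsilon_j=\pm1$, independent of each other and of everything else. We apply in turn Jensen's inequality, the symmetry of the independent processes $\xi_j-\xi_j'$, and the triangle inequality:
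\[
 \E\Big\|\sum_j(\xi_j-\E\xi_j)\Big\|^4
 \le\E\Big\|\sum_j(\xi_j-\xi_j')\Big\|^4
 =\E\Big\|\sum_j\epsilon_j(\xi_j-\xi_j')\Big\|^4
 \le16\,\E\Big\|\sum_j\epsilon_j\xi_j\Big\|^4.
\]
Condition on the $U_{n,j}$, and list in increasing order the $N$ of them that lie in $(t_1,t_2]$. Each value of $\sum_j\epsilon_j\xi_j(t)$ is a partial sum of the corresponding $N$ terms $\epsilon_j\phi(U_{n,j})$, which are conditionally independent and centered. The fourth moment of their total is at most $3M^4N^2$, because $\E(\sum\epsilon_ja_j)^4\le3(\sum a_j^2)^2$ for constants $a_j$. By Doob's inequality, the right-hand side above is at most
\[
 16\cdot(4/3)^4\cdot3M^4\,\E N^2\le152\,M^4\,\E N^2.
\]
Finally, $N$ is a sum of independent indicators with $\E N=np$, so $\E N^2\le(np)^2+np$. Divide by $n^2$.
\end{proof}

\subsubsection{Behavior of the densities}

\begin{lemma}[Limiting densities]\label{lem:dens}
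For every $T>0$ there is a constant $C_T$ such that $g_{n,j}\le C_T$ on $[0,T]$ for all $n$ and $j$. Moreover, for all $x,y\ge0$,
\begin{equation}\label{eq:denslim}
 \bar g_n(x)\to\kappa\,\omega_1(x),\qquad
 \frac1n\sum_{j=1}^ng_{n,j}(x)g_{n,j}(y)\to\kappa\,\omega_2(x+y).
\end{equation}
\end{lemma}

\begin{proof}
The numbers $s_{n,j}$ are uniformly bounded. By~\eqref{eq:Vbound}, on $[0,T]$ the numerator in~\eqref{eq:g} lies between $1/A$ and $A$, for some $A$ independent of $n$ and $j$. Hence $I_{n,j}\ge T/A$ and $g_{n,j}\le A^2/T$ on $[0,T]$.

Fix $u\in(0,1]$ and take $j=\lceil nu\rceil$. Then $s_{n,j}\to s=(u-1+\kappa)/\kappa$, and the numerator in~\eqref{eq:g} tends to $e^{-sx}$. If $s>0$, the numerator is eventually at most $e^{-sx/2}$, so $I_{n,j}\to1/s$ by dominated convergence. If $s\le0$, then $I_{n,j}\to\infty$ by Fatou's lemma. In both cases,
\[
 g_{n,\lceil nu\rceil}(x)\to s_+e^{-sx},\qquad s_+=\max(s,0).
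\]
The two averages in~\eqref{eq:denslim} are the integrals over $u\in(0,1]$ of $g_{n,\lceil nu\rceil}(x)$ and of $g_{n,\lceil nu\rceil}(x)g_{n,\lceil nu\rceil}(y)$. Apply bounded convergence. Since $du=\kappa\,ds$ and the positive values of $s$ fill $(0,1]$, the limits are $\kappa$ times the integrals in~\eqref{eq:omega}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}
\textbf{a) Mean and finite-dimensional distributions.} By Lemma~\ref{lem:dens} and bounded convergence,
\begin{equation}\label{eq:mean}
 \|\E S_n-m_1\|_T\le M\int_0^T|\bar g_n(x)-\kappa\omega_1(x)|\,dx\to0.
\end{equation}
For the same reason, the covariance
\[
 \E[X_n(t_1)X_n(t_2)]=\int_0^{t_1\wedge t_2}\phi(x)^2\bar g_n(x)\,dx
 -\int_0^{t_1}\!\!\int_0^{t_2}\phi(x)\phi(y)\,\frac1n\sum_{j=1}^ng_{n,j}(x)g_{n,j}(y)\,dy\,dx
\]
tends to the right-hand side of~\eqref{eq:cov}. A limit of covariance functions is a covariance function, so a centered Gaussian process $G$ satisfying~\eqref{eq:cov} exists. Any finite linear combination $\sum_ia_iX_n(t_i)$ is a sum of $n$ independent centered terms that are uniformly $O(n^{-1/2})$. By Lindeberg's theorem and the Cram\'er--Wold device, the finite-dimensional distributions of $X_n$ converge to those of $G$.

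\medskip\noindent
\textbf{b) Paths of $G$.} The function $F(t)=\int_0^t\omega_1(x)\,dx$ is a homeomorphism of $[0,+\infty)$ onto $[0,1)$. For $t_1<t_2$, letting $n\to\infty$ in $\E|X_n(t_2)-X_n(t_1)|^2\le M^2\int_{t_1}^{t_2}\bar g_n$ gives
\[
 \E|G(t_2)-G(t_1)|^2\le M^2\big(F(t_2)-F(t_1)\big).
\]
Thus $\xi=G\circ F^{-1}$ extends to $[0,1]$ by continuity in $L^2$. Being centered Gaussian, it satisfies $\E|\xi(u)-\xi(v)|^4\le3M^4|u-v|^2$. Take a continuous version of $\xi$ on $[0,1]$. Then $G=\xi\circ F$ is bounded and continuous.

\medskip\noindent
\textbf{c) Functional convergence.} For positive integers $k$ and $T$, let
\[
 R_{n,k}(T)=\max_{0\le i<kT}\ \sup_{i/k\le t\le(i+1)/k}|X_n(t)-X_n(i/k)|.
\]
Apply Lemma~\ref{lem:osc} to each of these $kT$ intervals, where $p\le C_T/k$ by Lemma~\ref{lem:dens}. Summing the bounds, we get
\begin{equation}\label{eq:grid}
 \E R_{n,k}(T)^4\le152\,M^4\,T\Big(\frac{C_T^2}k+\frac{C_T}n\Big).
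\end{equation}
Define the step approximation $(\pi_kx)(t)=x\big(\frac{\lfloor kt\rfloor}k\wedge k\big)$. For $k\ge T$ we have $d(X_n,\pi_kX_n)\le R_{n,k}(T)+2^{-T}$. Hence
\[
 \eta_k:=\limsup_{n\to\infty}\E\,d(X_n,\pi_kX_n)\to0\qquad\text{as }k\to\infty.
\]

Let $H$ be a bounded, continuous, measurable functional on $D[0,+\infty)$. The functionals $H_\lambda(x)=\inf_y\{H(y)+\lambda d(x,y)\}$ are uniformly bounded and $\lambda$-Lipschitz, and they increase to $H$ as $\lambda\to\infty$. Consequently,
\[
 H(X_n)\ge H_\lambda(\pi_kX_n)-\lambda\,d(X_n,\pi_kX_n).
\]
Here $H_\lambda(\pi_kX_n)$ is a bounded continuous function of finitely many values of $X_n$. In particular it is measurable, and a) yields
\[
 \liminf_{n\to\infty}\E H(X_n)\ge\E H_\lambda(\pi_kG)-\lambda\eta_k.
\]
By b), $d(\pi_kG,G)\to0$ almost surely. Letting $k\to\infty$ and then $\lambda\to\infty$, we obtain $\liminf_n\E H(X_n)\ge\E H(G)$. The same bound for $-H$ shows that $\E H(X_n)\to\E H(G)$.
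\end{proof}

\begin{remark}[Other potentials]
The proof used only that the $V_n$ are continuous, nonnegative, and tend to zero locally uniformly. Replace $|z|^{2b}$ in~\eqref{eq:law} by $q(|z|)$, where $q$ is continuous on $[0,\rho]$ and has a left derivative at $\rho$ with $0\le\rho q'(\rho)<2$. Assume that $q(r)\ge q(\rho)+\rho q'(\rho)\log(r/\rho)$ on $(0,\rho]$, as is the case when $q(|z|)$ is subharmonic. With $\kappa=1-\rho q'(\rho)/2$, formula~\eqref{eq:g} holds with the same expression for $s_{n,j}$ and with
\[
 V_n(x)=n\big(q(\rho e^{-x/(2\kappa n)})-q(\rho)\big)+\frac{1-\kappa}\kappa\,x.
\]
These functions have the three properties above, so Theorem~\ref{thm:main} holds for such potentials as well.
\end{remark}

\section{Functional central limit theorem for the first hitting time}\label{sec:hit}

We return to the Mittag-Leffler weight. The next result was proved in~\cite[Theorem~4.1]{Ber} for $\phi$ with a locally bounded derivative.

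\begin{theorem}[Functional CLT for the first hitting time]\label{thm:hit}
Let $\phi>0$ be bounded and continuous. Put $L=m_1(+\infty)$, and let $\tau:[0,L)\to[0,+\infty)$ be the inverse of $m_1$. Then
\[
 \sqrt n\,\big(S_n-m_1,\ Q_n-\tau\big)\tod\big(G,\ -\tau'\cdot G\circ\tau\big)
\]
in $D[0,+\infty)\times D[0,L)$ with the product of the locally uniform topologies.
\end{theorem}

Infinite values of $Q_n$ are replaced by $0$ here. The proof shows that, on any compact subset of $[0,L)$, they occur with probability tending to zero.

We need a rate in~\eqref{eq:mean}. In~\cite{Ber} it is deduced from the expansions of~\cite{ACCL} by integration by parts, which requires $\phi$ to be differentiable. We use instead an elementary bound on $I_{n,j}$, which for quadratic $V_n$ is Z.~W.~Birnbaum's inequality for Mills' ratio~\cite{Bir}.

\begin{proposition}[Centering]\label{prop:center}
For every bounded measurable $\phi$ and every $T>0$,
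\[
 \|\E S_n-m_1\|_T=O\Big(\frac{\log n}n\Big).
\]
In particular, $\sqrt n\,(S_n-m_1)\tod G$ in $D[0,+\infty)$.
\end{proposition}

\begin{proof}
Write $s=s_{n,j}$, $I=I_{n,j}$, and $\psi(x)=e^{-sx-V_n(x)}$. Since $V_n\ge0$, the number $\Delta_j=I^{-1}-s_+$ is nonnegative. Since $V_n$ is convex and vanishes at $0$, we have $\psi(x+y)\le\psi(x)\psi(y)$, and so
\[
 \int_0^\infty x\psi(x)\,dx=\int_0^\infty\!\!\int_0^\infty\psi(x+y)\,dx\,dy\le I^2.
\]
Using $\psi(0)=1$, $\psi(+\infty)=0$, and $V_n'(x)\le cx/n$, we find
\[
 1=\int_0^\infty\big(s+V_n'(x)\big)\psi(x)\,dx\le sI+\frac cnI^2.
\]
For either sign of $s$, this says that $\Delta_j(\Delta_j+|s|)=I^{-1}(I^{-1}-s)\le c/n$. Hence
\[
 0\le\Delta_j\le\min\Big(\sqrt{\frac cn},\ \frac c{n|s_{n,j}|}\Big).
\]
The numbers $\kappa ns_{n,j}$ form an arithmetic progression with step $1$ and are $O(n)$. Summing the bound therefore gives $\sum_j\Delta_j=O(\log n)$.

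By~\eqref{eq:Vbound}, uniformly in $j$ and $x\in[0,T]$,
\[
 |g_{n,j}(x)-s_+e^{-sx}|\le e^{-sx}\big(\Delta_j+s_+V_n(x)\big)=O\Big(\Delta_j+\frac1n\Big).
\]
The function $s\mapsto s_+e^{-sx}$ is Lipschitz on bounded sets, uniformly in $x\in[0,T]$. Also, $s_{n,\lceil nu\rceil}=(u-1+\kappa)/\kappa+O(1/n)$ uniformly in $u\in(0,1]$. Integrating over $u$ as in Lemma~\ref{lem:dens}, we obtain $\|\bar g_n-\kappa\omega_1\|_T=O(\log n/n)$. The first claim follows from~\eqref{eq:mean}. For the second, repeat step c) of Section~\ref{sec:proof} with $\sqrt n\,(S_n-m_1)$ approximated by $\pi_kX_n$.
\end{proof}

The rest is the standard inversion argument, for which see W.~Vervaat~\cite{Ver} and G.~R.~Shorack~\cite{Sho}.

\begin{proof}[Proof of Theorem~\ref{thm:hit}]
Put $Y_n=\sqrt n\,(S_n-m_1)$. By Proposition~\ref{prop:center}, $\|Y_n-X_n\|_T\to0$ for every $T$. Fix $L'\in(0,L)$ and an integer $T$ with $m_1(T)>L'$. Since $X_n(0)=0$ almost surely, we have $\|X_n\|_T\le TR_{n,1}(T)$. By~\eqref{eq:grid}, $\|Y_n\|_T$ is bounded in probability. Thus the event $\{S_n(T)>L'\}$ has probability tending to one, and we work on this event.

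For $h\in[0,L']$ we then have $Q_n(h)\le T$. The $U_{n,j}$ are a.s.\ positive and distinct, so $S_n$ starts at $0$ and has jumps of size at most $M/n$. Hence $h\le S_n(Q_n(h))\le h+M/n$, which gives
\begin{equation}\label{eq:inv}
 \big|\sqrt n\,\big(m_1(Q_n(h))-h\big)+Y_n(Q_n(h))\big|\le\frac M{\sqrt n}.
\end{equation}
Because $m_1'=\kappa\phi\,\omega_1$ is positive and continuous, $\tau$ is continuously differentiable on $[0,m_1(T)]$. By the mean value theorem,
\begin{equation}\label{eq:mvt}
 Q_n(h)-\tau(h)=\tau'(\theta)\big(m_1(Q_n(h))-h\big)
\end{equation}
for some $\theta$ between $h$ and $m_1(Q_n(h))$. It follows from~\eqref{eq:inv} and~\eqref{eq:mvt} that $Q_n(h)\to\tau(h)$ and $\tau'(\theta)\to\tau'(h)$ in probability, uniformly in $h\in[0,L']$.

If $t,t'\in[0,T]$ and $|t-t'|\le1/k$, then $|X_n(t)-X_n(t')|\le3R_{n,k}(T)$. So~\eqref{eq:grid} implies that $\|Y_n\circ Q_n-X_n\circ\tau\|_{L'}\to0$ in probability. Combining this with~\eqref{eq:inv} and~\eqref{eq:mvt}, we conclude that
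\[
 \big\|\sqrt n\,(Q_n-\tau)+\tau'\cdot X_n\circ\tau\big\|_{L'}\to0\qquad\text{in probability}.
\]

Let $\Phi(x)=(x,\,-\tau'\cdot x\circ\tau)$, a continuous linear map from $D[0,+\infty)$ to $D[0,+\infty)\times D[0,L)$. We have shown that $\sqrt n\,(S_n-m_1,\,Q_n-\tau)-\Phi(X_n)\to0$ locally uniformly in probability. Step c) of Section~\ref{sec:proof} now applies in the product space, with approximants $\Phi(\pi_kX_n)$ and limit $\Phi(G)$. This proves the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACCL} Y.~Ameur, C.~Charlier, J.~Cronvall, and J.~Lenells, Exponential moments for disk counting statistics at the hard edge of random normal matrices, \emph{J. Spectr. Theory} \textbf{13} (2023). arXiv:2207.11092.

\bibitem{Ber} S.~Berezin, Functional central limit theorems for constrained Mittag-Leffler ensemble in hard edge scaling, \emph{Electron. J. Probab.} (2025). arXiv:2308.12658.

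\bibitem{Bir} Z.~W.~Birnbaum, An inequality for Mill's ratio, \emph{Ann. Math. Statist.} \textbf{13} (1942), 245--246.

\bibitem{HKPV} J.~B.~Hough, M.~Krishnapur, Y.~Peres, and B.~Vir\'ag, Determinantal processes and independence, \emph{Probab. Surv.} \textbf{3} (2006), 206--229.

\bibitem{Kal} O.~Kallenberg, \emph{Foundations of Modern Probability}, 2nd ed., Springer, 2002.

\bibitem{Kos} E.~Kostlan, On the spectra of Gaussian matrices, \emph{Linear Algebra Appl.} \textbf{162--164} (1992), 385--388.

\bibitem{MZ} M.~B.~Marcus and J.~Zinn, The bounded law of the iterated logarithm for the weighted empirical distribution process in the non-i.i.d.\ case, \emph{Ann. Probab.} \textbf{12} (1984), 335--360.

\bibitem{Noda} K.~Noda, Asymptotics for partition functions of random normal matrix models with singularities, preprint (2026). arXiv:2609.25307.

\bibitem{Pol} D.~Pollard, \emph{Convergence of Stochastic Processes}, Springer, 1984.

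\bibitem{Seo} S.-M.~Seo, Edge behavior of two-dimensional Coulomb gases near a hard wall, \emph{Ann. Henri Poincar\'e} \textbf{23} (2022). arXiv:2010.08818.

\bibitem{Sho} G.~R.~Shorack, Convergence of reduced empirical and quantile processes with application to functions of order statistics in the non-i.i.d.\ case, \emph{Ann. Statist.} \textbf{1} (1973), 146--152.

\bibitem{Ver} W.~Vervaat, Functional central limit theorems for processes with positive drift and their inverses, \emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete} \textbf{23} (1972), 245--253.

\end{thebibliography}

\end{document}
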